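\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathbb{I}}

\begin{document}

\title{Short proofs of the formulas for rooted tree maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murahara and Tanaka expressed rooted tree maps through a variant of the
harmonic product, and showed that the antipode acts on them as conjugation
by the duality $\tau$. We give short proofs of their three theorems.
The first follows from a single identity for the grafting operator,
and the other two follow from the first by a telescoping sum.
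\end{abstract}

\maketitle

\section{Introduction}
Let $\A=\Q\langle x,y\rangle$, and write $\HH$ for the Hopf algebra of rooted
trees of Connes and Kreimer \cite{CK98}. Tanaka \cite{Tan19} constructed an
action $f\mapsto\tilde f$ of $\HH$ on $\A$. Its operators, the rooted tree maps,
produce linear relations among multiple zeta values (see also \cite{BT18,BT20}).
We give simpler proofs of the three theorems of Murahara and Tanaka \cite{MT}
on these maps.

The first theorem computes $\tilde f$ from the product $\diamond$ of \cite{HMO19}
and a polynomial $F_f$, whose recursion is recalled in Section 3.
\begin{thm}[\cite{MT}]\label{main1}
If $f\in\HH$ and $w\in\A$, then
\[
 \tilde f(wx)=(F_f\diamond w)x.
\]
\end{thm}

The second concerns the antipode $S$ of $\HH$. It involves a polynomial $G_f$
given by a different recursion, recalled in Section 4.
\begin{thm}[\cite{MT}]\label{main2}
If $f\in\HH$ and $w\in\A$, then
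\[
 \widetilde{S(f)}(wx)=(G_f\diamond w)x.
\]
\end{thm}
\noindent
In view of Theorem \ref{main1}, this is equivalent to the following.
\begin{cor}[\cite{MT}]\label{cor}
The equality $G_f=F_{S(f)}$ holds for every $f\in\HH$.
\end{cor}

The third involves the anti-automorphism $\tau$ of $\A$ that exchanges $x$ and $y$.
\begin{thm}[\cite{MT}]\label{main3}
If $f\in\HH$, then
\[
 \widetilde{S(f)}=\tau\tilde f\tau.
\]
\end{thm}

In \cite{MT}, Theorem \ref{main1} rests on an expansion of $F_f\diamond w_1xw_2$,
proved by nested inductions. The extension to multiple $L$-values in
\cite{MTW24a}, which we do not treat, takes the same route. We replace this
expansion by Lemma \ref{graft}, a three-line calculation without trees or
induction. For the other two theorems, \cite{MT} uses two further products,
an auxiliary subalgebra of a tensor square with two operators on it, a quoted
identity in the harmonic algebra, and a compatibility of $\tau$ with $\diamond$.
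We instead read off the coproduct of $f$ from Theorem \ref{main1} at
$w=x(x+y)^N$, and then obtain the antipode from one telescoping sum.
Besides general facts on Hopf algebras, we assume only what sets up the
statements, as \cite{MT} does: the existence of the action, and the
commutativity and associativity of $\diamond$.

Section 2 fixes the notation. The three theorems are proved in
Sections 3, 4, and 5, respectively.

\section{Preliminaries}
\subsection{Connes--Kreimer Hopf algebra of rooted trees}
The commutative $\Q$-algebra $\HH$ has the non-planar rooted forests as a basis.
Its product is disjoint union, its unit is the empty forest $\I$, and it is graded
by the number of vertices. Every tree is of the form $B_+(g)$, where $B_+$ joins
the roots of a forest $g$ to a new root. We put $\bullet=B_+(\I)$.
The coproduct $\Delta(f)=\sum_{(f)}f'\otimes f''$ is multiplicative and, in the
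convention of \cite{MT}, satisfies
\begin{equation}\label{cop}
 \Delta(B_+(g))=\I\otimes B_+(g)+\sum_{(g)}B_+(g')\otimes g''.
\end{equation}
The counit $\varepsilon$ sends $\I$ to $1$ and all other forests to $0$.
As in any commutative Hopf algebra, $S$ is an algebra homomorphism with
$\varepsilon S=\varepsilon$ and $\Delta(S(f))=\sum_{(f)}S(f'')\otimes S(f')$.

\subsection{Rooted tree maps}
Put $z=x+y$. Any two of $x,y,z$ generate $\A$ freely, and $\tau(z)=z$.
Define a linear map $\Lambda\colon\A\to y\A$ by
\[
 \Lambda(1)=y,\qquad \Lambda(xw)=yxw,\qquad \Lambda(yw)=y(y+z)w\qquad(w\in\A).
\]
On $y\A$ this is the operator written $L_yL_{x+2y}L_y^{-1}$ in \cite{MT}.
The extension to $\A$ is chosen so that
\begin{equation}\label{right}
 \Lambda(vxw)=\Lambda(v)xw\qquad(v,w\in\A).
\end{equation}

The rooted tree maps \cite[Theorems 1.1 and 1.2]{Tan19}, with words reversed as
in \cite{MT}, are given by the unital algebra homomorphism $\HH\to\End(\A)$,
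$f\mapsto\tilde f$, with the following properties.
\begin{itemize}
 \item[(R1)] $\tilde\bullet(x)=yx=-\tilde\bullet(y)$.
 \item[(R2)] If $g\ne\I$ is a forest and $u\in\{x,y\}$, then $\tilde g(u)\in y\A$
  and $\widetilde{B_+(g)}(u)=\Lambda(\tilde g(u))$.
 \item[(R3)] $\tilde f(vw)=\sum_{(f)}\widetilde{f'}(v)\widetilde{f''}(w)$
  for $f\in\HH$ and $v,w\in\A$.
\end{itemize}
Since $\Lambda(x)=yx$, the rule $\widetilde{B_+(g)}(x)=\Lambda(\tilde g(x))$
holds for $g=\I$ too. For forests $f\ne\I$, induction on the degree gives
$\tilde f(z)=0$ from (R1) and (R2), and $\tilde f(1)=0$ from (R3) with $v=w=1$.
Hence, by (R3),
\begin{equation}\label{fz}
 \tilde f(1)=\varepsilon(f),\qquad \tilde f(zw)=z\tilde f(w)
 \qquad(f\in\HH,\ w\in\A).
\end{equation}

\subsection{The product $\diamond$}
We let concatenation take precedence over $\diamond$. The bilinear product
$\diamond$ on $\A$ has unit $1$ and is determined by
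\begin{align}
 yv\diamond xw&=y(v\diamond xw)+x(yv\diamond w),\label{X}\\
 yv\diamond yw&=y(v\diamond yw)-y(xv\diamond w),\label{Y}\\
 xv\diamond xw&=x(v\diamond xw)-x(yv\diamond w),\notag\\
 xv\diamond yw&=x(v\diamond yw)+y(xv\diamond w).\notag
\end{align}
It is commutative and associative, being the harmonic product of \cite{Hof97}
after the substitution $x\mapsto z$, $y\mapsto-y$ (see \cite{HMO19}).
Adding the first rule to the third and the second to the fourth, and using
commutativity, we get
\begin{equation}\label{Z}
 zv\diamond w=z(v\diamond w)=v\diamond zw.
\end{equation}
By \eqref{Y}, the space $y\A$ is closed under $\diamond$. We put $\A^1=\Q+y\A$.

\section{Proof of Theorem \ref{main1}}
Let $F\colon\HH\to(\A^1,\diamond)$, $f\mapsto F_f$, be the linear map defined
on forests by
\[
 F_\I=1,\qquad F_{B_+(g)}=\Lambda(F_g),\qquad F_{gh}=F_g\diamond F_h.
\]
In particular $F_\bullet=y$, so these are the polynomials of \cite{MT}.
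For a forest $f\neq\I$, the polynomial $F_f$ lies in $y\A$ and is homogeneous
of degree $\deg f$.

\begin{lem}\label{graft}
If $v\in\A^1$ and $w\in\A$, then
\[
 \Lambda(v)\diamond xw=x(\Lambda(v)\diamond w)+\Lambda(v\diamond xw).
\]
\end{lem}
\begin{proof}
For $v=1$ this is a case of \eqref{X}. For $v=yu$, the rules \eqref{X} and
\eqref{Z} give
\begin{align*}
 \Lambda(v)\diamond xw-x(\Lambda(v)\diamond w)
 &=y\bigl((y+z)u\diamond xw\bigr)\\
 &=y(y+z)(u\diamond xw)+yx(yu\diamond w)\\
 &=\Lambda\bigl(y(u\diamond xw)+x(yu\diamond w)\bigr)
  =\Lambda(v\diamond xw).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We take $f$ to be a forest and use induction on its degree, the case $f=\I$
being trivial. If $f=gh$ with $g,h\ne\I$, then
\[
 \tilde f(wx)=\tilde g\bigl((F_h\diamond w)x\bigr)
 =(F_g\diamond F_h\diamond w)x=(F_f\diamond w)x.
\]
Otherwise $f=B_+(g)$. The induction hypothesis gives $\widetilde{g'}(x)=F_{g'}x$,
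so (R3), \eqref{cop}, and \eqref{right} yield
\begin{equation}\label{rec}
 \tilde f(xw)
 =x\tilde f(w)+\sum_{(g)}\Lambda\bigl(\widetilde{g'}(x)\bigr)\widetilde{g''}(w)
 =x\tilde f(w)+\Lambda(\tilde g(xw)).
\end{equation}
Put $D(w)=\tilde f(wx)-(F_f\diamond w)x$. Comparing \eqref{rec} with
Lemma \ref{graft} for $v=F_g$, and using \eqref{right} and the induction
hypothesis, we obtain
\[
 D(xw)=xD(w)+\Lambda\bigl(\tilde g(xwx)-(F_g\diamond xw)x\bigr)=xD(w).
\]
Moreover $D(zw)=zD(w)$ by \eqref{fz} and \eqref{Z}, and
$D(1)=\Lambda(F_gx)-\Lambda(F_g)x=0$. As $x$ and $z$ generate $\A$,
it follows that $D=0$.
\end{proof}

\begin{rem}
The recursion \eqref{rec} is a form of \cite[Theorem 1.2(c)]{Tan19}, and the
convention $\Lambda(1)=y$ also appears in \cite{MTW24b}. What shortens the proof
is that $\diamond$ obeys the same recursion for every $v\in\A^1$.
\end{rem}

\section{Proof of Theorem \ref{main2}}
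For a word $v$ in the letters $y$ and $z$, let $\delta(v)$ be the sum of
$a\otimes b$ over all factorizations $v=ab$ into such words in which $b$ is empty
or begins with $y$. This defines a linear map $\delta\colon\A\to\A\otimes\A$ with
\begin{equation}\label{delta}
 \delta(1)=1\otimes1,\quad
 \delta(zv)=(z\otimes1)\delta(v),\quad
 \delta(yv)=(y\otimes1)\delta(v)+1\otimes yv.
\end{equation}
It maps $\A^1$ into $\A^1\otimes\A^1$.

\begin{lem}\label{coalg}
If $f\in\HH$, then $\delta(F_f)=\sum_{(f)}F_{f'}\otimes F_{f''}$.
\end{lem}
\begin{proof}
Let $f$ be a forest, fix $N>\deg f$, and define the linear map
$\mu(a\otimes b)=axz^Nb$. By \eqref{Z} and \eqref{X},
\[
 zv\diamond xz^N=z(v\diamond xz^N),\qquad
 yv\diamond xz^N=y(v\diamond xz^N)+xz^Nyv.
\]
These are the recursions \eqref{delta}, so $v\diamond xz^N=\mu(\delta(v))$ for all
$v\in\A$. Theorem \ref{main1}, (R3), and \eqref{fz} now give
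\[
 \mu(\delta(F_f))\,x=\tilde f(xz^Nx)
 =\sum_{(f)}\widetilde{f'}(x)z^N\widetilde{f''}(x)
 =\mu\Bigl(\sum_{(f)}F_{f'}\otimes F_{f''}\Bigr)x.
\]
It remains to see that $\mu$ is injective on the span of the tensors $a\otimes b$
with $\deg a<N$. If $a,b$ are words in $x,z$ and $\deg a<N$, then the leftmost
occurrence of $z^N$ in $axz^Nb$ is the displayed one. Thus distinct pairs $(a,b)$
give distinct words.
\end{proof}

Define a linear map $\sigma\colon\A^1\to\A^1$ by $\sigma(1)=1$ and
$\sigma(yw)=-y\tau(w)$.

\begin{lem}\label{tele}
If $v\in y\A$ and $\delta(v)=\sum v'\otimes v''$, then
$\sum\sigma(v')\diamond v''=0$.
\end{lem}
\begin{proof}
We may take $v=yu_1\cdots u_n$ with $u_i\in\{y,z\}$. For $0\le i\le n$, put
\[
 p_i=\tau(u_1\cdots u_i),\qquad q_i=u_{i+1}\cdots u_n,\qquad
 c_i=y(p_i\diamond q_i).
\]
Then $p_i=\tau(u_i)p_{i-1}$ and $q_{i-1}=u_iq_i$ for $i\ge1$.
If $u_i=z$, then $c_i-c_{i-1}=0$ by \eqref{Z}. If $u_i=y$, then \eqref{Y} gives
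\[
 c_i-c_{i-1}=y(xp_{i-1}\diamond q_i)-y(p_{i-1}\diamond yq_i)
 =-yp_{i-1}\diamond yq_i,
\]
which is the term $\sigma(v')\diamond v''$ for the cut just before $u_i$.
The two remaining terms, from $1\otimes v$ and $v\otimes1$, are $v=c_0$ and
$\sigma(v)=-c_n$. The sum is therefore $c_0+\sum_{i=1}^n(c_i-c_{i-1})-c_n=0$.
\end{proof}

\begin{prop}\label{anti}
If $f\in\HH$, then $F_{S(f)}=\sigma(F_f)$.
\end{prop}
\begin{proof}
We have
\[
 \sum_{(f)}\sigma(F_{f'})\diamond F_{f''}=\varepsilon(f)
 =\sum_{(f)}F_{f'}\diamond F_{S(f'')}.
\]
The first equality follows from Lemmas \ref{coalg} and \ref{tele}, and the second
holds because $F$ is an algebra homomorphism. Thus $\sigma F$ is a left inverse
and $FS$ is a right inverse of $F$ in the associative convolution algebra of linear
maps $\HH\to(\A^1,\diamond)$. Hence they are equal.
\end{proof}

The polynomial $G_f$ of \cite{MT} is linear in $f$ and is defined on forests by
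\[
 G_\I=1,\quad G_\bullet=-y,\quad
 G_{B_+(g)}=G_g\,(2x+y)\ \ (g\ne\I),\quad G_{gh}=G_g\diamond G_h.
\]

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{cor}]
The map $f\mapsto F_{S(f)}$ is an algebra homomorphism sending $\bullet$ to $-y$.
For a forest $g\ne\I$, write $F_g=yv$. By Proposition \ref{anti},
\[
 F_{S(B_+(g))}=\sigma\bigl(y(y+z)v\bigr)=-y\tau(v)(x+z)=F_{S(g)}\,(2x+y).
\]
So $F_{S(f)}$ satisfies the recursion that defines $G_f$, and the two are equal.
Now apply Theorem \ref{main1} to $S(f)$.
\end{proof}

\begin{rem}
The map $\delta$ is deconcatenation in the blocks $yz^{k-1}$. Up to a change of
variables, Lemma \ref{tele} is the classical antipode formula for quasi-symmetric
functions \cite{MR95,Ehr96,Hof00}, a version of which is quoted in \cite{MT}.
Cancelling adjacent terms is a standard way to prove such formulas.
Hoffman and Ohno \cite{HO03} earlier used deconcatenation as the Leibniz rule
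of an action on $\A$. Proposition \ref{anti} is equivalent to
\cite[Proposition 5.1]{MT}, where it is deduced from Corollary \ref{cor};
here the implication runs the other way.
\end{rem}

\section{Proof of Theorem \ref{main3}}
\begin{proof}[Proof of Theorem \ref{main3}]
Put $P_f=\tau\widetilde{S(f)}\tau$. As $\tau$ is an involution, we must show that
$P_f=\tilde f$. Since $S$ reverses the coproduct and $\tau$ reverses
concatenation, (R3) gives
\[
 P_f(vw)
 =\sum_{(f)}\tau\Bigl(\widetilde{S(f'')}(\tau(w))\,\widetilde{S(f')}(\tau(v))\Bigr)
 =\sum_{(f)}P_{f'}(v)P_{f''}(w).
\]
Hence the subspace
\[
 \{w\in\A\mid P_f(w)=\tilde f(w)\text{ for all }f\in\HH\}
\]
is closed under concatenation. It contains $1$ and $z$ by \eqref{fz}.
It also contains $y$. Indeed, $P_\I$ is the identity, and for a forest $f\neq\I$
with $F_f=yv$, Theorem \ref{main1} and Proposition \ref{anti} give
\[
 P_f(y)=\tau(F_{S(f)}x)=-\tau(y\tau(v)x)=-yvx=-\tilde f(x)=\tilde f(y).
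\]
The subspace is therefore all of $\A$.
\end{proof}

\end{document}
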